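\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\Hea}{\mathcal{H}_{\mathrm{ea}}}
\newcommand{\Hio}{\mathcal{H}_{\mathrm{io}}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\we}{\mathbf{e}}
\newcommand{\wz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Extremes in recurrent systems]{Exact dichotomies for the almost
sure growth of extremes in recurrent systems of finite or infinite measure}
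\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M_n$ be the running maximum of an observable along a regenerative
process, such as a recurrent Markov chain, and let $(u_n)$ be
non-decreasing. We prove that a single series decides whether $M_n$
crosses $u_n$ infinitely often. Nothing is assumed about moments,
mixing rates or the regularity of $(u_n)$, and null recurrence is
allowed. We then show that hitting processes of maps with a
Gibbs--Markov inducing scheme are exactly regenerative. For interval
maps this gives a necessary and sufficient condition for eventually
always hitting, at every centre in the inducing domain and in finite
or infinite measure. An explicit form of the condition involves the
wandering rate, and settles the problem for Manneville--Pomeau maps
with infinite measure. In finite measure, the Robbins--Siegmund
criterion is valid at typical centres if and only if the probability
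of avoiding the inducing domain for $n$ steps is $O(1/\log\log n)$.
This answers, for these maps, a question of Holland, Kirsebom, Kunde
and Persson.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set up}
Let $f\colon\XX\to\XX$ preserve a conservative ergodic measure $\mu$,
which may be infinite. An observable $\phi\colon\XX\to\mathbb R$ gives
rise to the processes
\[
X_k=\phi\circ f^{k-1},\qquad M_n=\max\{X_1,\dots,X_n\}.
\]
A non-decreasing sequence $(u_n)$ defines nested targets
$B_n=\{\phi>u_n\}$, with hitting times
\[
\tau_n(x)=\min\{k\geq1: f^{k-1}x\in B_n\}.
\]
Thus $M_n>u_n$ if and only if $\tau_n\leq n$. Writing `ev.' for
eventually and `i.o.' for infinitely often, put
\[
\Hea=\{\tau_n\leq n\text{ ev.}\},\qquad \Hio=\{\tau_n\leq n\text{ i.o.}\}.
\]
The points of $\Hea$ are called \emph{eventually always hitting},
following Kelmer \cite{Kelmer}. There are three possibilities. The
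sequence $(u_n)$ is an almost sure lower bound for $M_n$ if $\Hea$ has
full measure, it is an upper bound if $\Hio$ is null, and otherwise
$M_n$ oscillates around it. The problem is to tell which case occurs.

\subsection{Known dichotomy results}
Suppose that the $X_k$ are i.i.d., that $q_n=P(X_1>u_n)\to0$ and that
$nq_n\to\infty$. Then $(u_n)$ is a lower bound if and only if
\begin{equation}\label{eq.rs}
\sum_n q_ne^{-nq_n}<\infty .
\end{equation}
This is the Robbins--Siegmund criterion \cite{BN,RS}, in the final form
due to Klass \cite{Klass1,Klass2}.

For dynamical systems, sufficient conditions on either side were found
in \cite{Kelmer,KKP,KKR}; see \cite{HW} for recent related work.
Holland, Kirsebom, Kunde and Persson \cite{HKKP} obtained the first exact
result. They proved \eqref{eq.rs} for interval maps with a spectral gap
and balls with typical centres, assuming that $n\mu(B_n)$ is monotone.
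At periodic centres they found that the exponent must be multiplied by
the extremal index $\theta$. Two questions remain from
\cite[Section~4.1]{HKKP}. The first asks which stationary processes obey
a criterion of this form. The second concerns infinite measure. There,
the fluctuations of the return times kept them from significantly
improving the bounds of \cite{KKP}; see also \cite{GHPZ}.

The method of \cite{HKKP} rests on an approximation of $\mu(M_n\leq u_n)$
by $e^{-n\theta\mu(B_n)}$ with a good error term. When mixing is very
slow the error is too large, and in infinite measure the hitting times
are in general not close to exponential at all. We use a method that
needs no information about their distribution.

\subsection{Background on regenerative processes}
A process is regenerative if it is a concatenation of i.i.d.\ cycles.
When the cycles have finite mean length, its maximum can be compared
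with that of an i.i.d.\ sequence. This yields limit laws
\cite{Rootzen} and almost sure laws of iterated logarithm type
\cite{GK,MM}. The null recurrent case is much richer. For the simple
random walk alone it contains the integral tests of Kolmogorov, Chung
and Hirsch, see \cite{Revesz}. Lower limits of maxima of general random
walks are studied in \cite{Kesten,KZ}. We know of no earlier exact test
that applies to all regenerative processes.

\subsection{Organisation of the paper and overview of results}
Call $n$ a \emph{crossing} if $\tau_n=n$, that is, if
$M_{n-1}\leq u_n<X_n$. Barndorff-Nielsen \cite{BN} used the fact that
$M_n$ cannot oscillate around $u_n$ if the expected number of such
passages is finite. Our main result is a converse.

Theorem~\ref{thm.main} in Section~\ref{sec.regen} states that a
regenerative process oscillates if and only if the expected number of
cycles containing a crossing is infinite. Theorem~\ref{thm.explicit}
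evaluates the criterion under a moment condition.

Section~\ref{sec.maps} treats maps with an inducing scheme and an
arbitrary return time. For interval maps the criterion is simply the
divergence of $\sum_n\mu(Y\cap\{\tau_n=n\})$, where $Y$ is the inducing
domain (Theorem~\ref{thm.plain}). Theorems~\ref{thm.wander}
and~\ref{thm.two} give explicit forms. Section~\ref{sec.appl} addresses
the two questions from \cite{HKKP}. The proofs occupy
Sections~\ref{sec.var}--\ref{sec.last}.

Throughout,
\[
\Phi(t)=(1+t)e^{-t},\qquad t\geq0 .
\]
We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if
$A\lesssim B\lesssim A$. Finitely many terms of a series may be ignored.

\section{A dichotomy for regenerative processes}\label{sec.regen}

A \emph{cycle} is a finite non-empty string of points of a measurable
space. Let $\omega_1,\omega_2,\dots$ be i.i.d.\ cycles, with lengths
$\rho_1,\rho_2,\dots$ distributed as $\rho$, and let $(\xi_k)_{k\geq1}$
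be their concatenation. Let $B_1\supset B_2\supset\cdots$ be measurable
sets, and put $\tau_n=\min\{k:\xi_k\in B_n\}$. We assume only that
\[
p_n:=P(\omega_1\text{ visits }B_n)
\]
is positive and tends to zero. Let $A_k$ be the event that one of the
times belonging to the $k$-th cycle is a crossing, and put
\[
\Sigma^*=\sum_{k=1}^\infty P(A_k),\qquad
\Sigma=\sum_{n=1}^\infty P(\tau_n=n).
\]
So $\Sigma^*$ is obtained from $\Sigma$ by counting at most one
crossing in each cycle.

\begin{theorem}\label{thm.main}
For every regenerative process and all such targets, the following
dichotomy holds.
\begin{enumerate}
\item If $\Sigma^*<\infty$, then $P(\tau_n\leq n)$ tends to $1$ or to
$0$. In the first case $\tau_n\leq n$ ev.\ almost surely. In the second,
$\tau_n>n$ ev.\ almost surely.
\item If $\Sigma^*=\infty$, then almost surely $\tau_n\leq n$ i.o.\ and
$\tau_n>n$ i.o. Moreover, with $E_K=\sum_{k\leq K}P(A_k)$, almost surely
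\[
\sum_{k\leq K}\one_{A_k}=E_K+O\bigl(E_K^{1/2}(\log E_K)^2\bigr).
\]
\end{enumerate}
\end{theorem}

The theorem applies to every recurrent Markov chain on a countable set,
cut at its returns to the initial state. For chains on general spaces
we have the following.

\begin{corollary}\label{cor.harris}
Let $(\xi_k)$ be a Markov chain with $\xi_1$ of law $\eta$. Suppose that
its kernel satisfies $P(x,\cdot)\geq\kappa\eta$ for some $\kappa>0$ and
all $x$ in a set $Y$ which is almost surely visited infinitely often.
Let $B_n\subset Y$ be nested sets, each visited with positive
probability, whose intersection is almost surely never visited. Then the
dichotomy of Theorem~\ref{thm.main} holds with $\Sigma$ in place of
$\Sigma^*$.
\end{corollary}

\begin{remark}
In the i.i.d.\ case $\Sigma^*=\Sigma=\sum q_n(1-q_n)^{n-1}$, and we
recover Klass's theorem. For the simple random walk and a level
$\varphi\sqrt n$ with $\varphi=O(\log n)$, the probability of first
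passage at time $n$ is, up to parity, of order
$\varphi e^{-\varphi^2/2}/n$. This is the term in Kolmogorov's test when
$\varphi$ is large, and in Hirsch's test when $\varphi$ is small.
\end{remark}

\begin{remark}
In general $\Sigma^*$ cannot be replaced by $\Sigma$. Take the cycle
$(1,2,\dots,\rho)$ with $\E\rho=\infty$, and $B_n=[n,\infty)$. Then
$\Sigma=\E\rho=\infty$, but all crossings lie in the first cycle.
\end{remark}

To state an explicit version, put $\bar w_n=\E\min(\rho,n)$ and
$\bar s_n=\E\min(\rho,n)^2$. The length of a cycle may depend in any way
on the targets that it visits.

\begin{theorem}\label{thm.explicit}
Suppose that $\E\rho<\infty$, or that
\begin{equation}\label{eq.V}
\sum_n\frac{\bar s_n}{n^3p_n}<\infty .
\end{equation}
Then $\tau_n\leq n$ ev.\ almost surely if and only if
$\displaystyle\sum_n\frac1n\Phi\Bigl(\frac{np_n}{\bar w_n}\Bigr)<\infty$.
\end{theorem}

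\section{Dichotomy results for maps with an inducing scheme}\label{sec.maps}

Our first assumption says that $f$ is modelled by an expanding Young
tower \cite{Young}. It places no restriction on the return time.

\begin{enumerate}
\item[(A1)] \textbf{Inducing scheme.} A set $Y\subset\XX$ carries a
probability measure $m$ and a finite or countable generating partition
into at least two sets $[a]$ of positive measure. A function
$R\colon Y\to\mathbb N$ is constant on each $[a]$. The map $F=f^R$
preserves $m$ and maps each $[a]$ bijectively onto $Y$, modulo null sets.
The Jacobians $J_a$ of the inverse branches $\psi_a$ satisfy
$|\log J_a|_\beta\leq K_0$, for some $K_0>0$ and $\beta\in(0,1)$.
\end{enumerate}
Here $|g|_\beta=\sup|g(x)-g(y)|\beta^{-s(x,y)}$, and $s(x,y)$ is the
number of initial symbols shared by the itineraries of $x$ and $y$
under $F$. The invariant measure is
\[
\mu=\sum_{k\geq0}f^k_*\bigl(m|_{\{R>k\}}\bigr),
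\]
with total mass $\int R\,dm\in[1,\infty]$. The cylinder of a word $\wa$
of length $|\wa|$ is denoted by $[\wa]$. It is standard \cite{AD} that
$F$ is ergodic, and that there are $C\geq1$ and $\gamma\in(0,1)$ with
$m[\wa]\leq C\gamma^{|\wa|}$ and
\begin{gather}
C^{-1}m[\wa]\,m(E)\leq m([\wa]\cap F^{-|\wa|}E)\leq C\,m[\wa]\,m(E),
\label{eq.G1}\\
\bigl|m([\wa]\cap F^{-|\wa|-k}E)-m[\wa]\,m(E)\bigr|\leq
C\gamma^k\,m[\wa]\,m(E)\label{eq.G2}
\end{gather}
for all words $\wa$, all measurable $E\subset Y$ and all $k\geq0$.

Given nested targets $B_n\subset\XX$, let $\nu(x)=\sup\{n:x\in B_n\}$,
with $\nu=0$ outside $B_1$. Put
\[
\hat B_n=\{x\in Y: f^ix\in B_n\text{ for some }0\leq i<R(x)\},\qquad
v_n=m(\hat B_n).
\]
A word $\wa$ is \emph{settled} if the string $(\nu(f^ix))_{0\leq i<R(x)}$
is almost everywhere constant on $[\wa]$. Extensions of settled words
are settled. Let $\pi_k$ be the total measure of the unsettled words of
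length $k$.

\begin{enumerate}
\item[(A2)] \textbf{Thin boundaries.} There is $\sigma>0$ such that
$0<v_n=O(n^{-\sigma})$ and $\pi_k=O(e^{-\sigma k})$.
\end{enumerate}
This is not a condition on short returns. In Section~\ref{sec.A2} we
verify it for balls in any dimension, under a mild assumption on the
measure of annuli.

\begin{theorem}\label{thm.regen}
Assume (A1) and (A2). There is a word $\we$ with the following property.
If $x$ has law $m_\we=m(\,\cdot\mid[\we])$, then on an extension of the
probability space the process $(\nu(f^{k-1}x))_{k\geq1}$ is regenerative.
Each cycle consists of $T$ steps of $F$, where
$P(T>t)\lesssim e^{-c\sqrt t}$ for some $c>0$.
\end{theorem}

By (A2) the set $\bigcap B_n$ is null, and outside it
$\tau_n\circ f=\tau_n-1$ for large $n$. Hence $\Hea$ and $\Hio$ are
forward invariant modulo null sets. The tower is conservative and
ergodic, so each of them is null or of full measure, and it is enough to
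decide which under $m_\we$. Thus Theorem~\ref{thm.main} applies to all
these systems. For interval maps the cycles can be removed from the
statement.

\begin{enumerate}
\item[(A3)] \textbf{Interval maps.} The set $Y$ is an interval and $R$
is the first return time to $Y$. There are at least four sets $[a]$. They
are open intervals, mapped homeomorphically onto the interior of $Y$.
\end{enumerate}
In this case $\mu|_Y=m$. By \emph{interval targets} we mean nested
intervals $B_n\subset Y$ with $0<\mu(B_n)=O(n^{-\sigma})$ for some
$\sigma>0$. They always satisfy (A2), and $v_n=\mu(B_n)$.

\begin{theorem}\label{thm.plain}
Assume (A1) and (A3), and let $(B_n)$ be interval targets. Then we have
the following dichotomy.
\begin{enumerate}
\item If $\sum_nm(\tau_n=n)<\infty$, then $m(\tau_n\leq n)$ tends to $1$
or to $0$. In the first case $\Hea$ has full measure. In the second,
$\Hio$ is null.
\item If $\sum_nm(\tau_n=n)=\infty$, then $\Hea$ is null and $\Hio$ has
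full measure.
\end{enumerate}
\end{theorem}

No centre is excluded here. It may be periodic, very well approximated
by periodic points, or a point near which $R$ is unbounded.

We turn to explicit criteria. Put
\[
w_n=\int\min(R,n)\,dm,\qquad s_n=\int\min(R,n)^2\,dm .
\]
When $R$ is the first return time, $w_n=\mu(\bigcup_{k<n}f^{-k}Y)$ is the
wandering rate of $Y$. For a set $B\subset Y$ of measure $v>0$, define
\[
B'=\{x\in B:F^ix\notin B\text{ for }1\leq i\leq\lceil v^{-1/2}\rceil\},
\qquad \theta(B)=m(B')/v .
\]
We write $\theta_n=\theta(\hat B_n)$ for the extremal index at scale $n$.
It need not converge. For interval targets it is bounded away from zero,
and for balls with almost any centre $\theta_n=1-O(v_n^{1/3})$; see
Lemma~\ref{lem.theta}.

\begin{theorem}\label{thm.wander}
Assume (A1) and (A2). Suppose that $\mu$ is finite, or that
$\sum_ns_n/(n^3\theta_nv_n)<\infty$. Then $\Hea$ has full measure if and
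only if
\begin{equation}\label{eq.W}
\sum_n\frac1n\,\Phi\Bigl(\frac{n\theta_nv_n}{w_n}\Bigr)<\infty .
\end{equation}
\end{theorem}

In infinite measure there is a second way to fail: a single long
excursion can keep the orbit away from the target. For regular targets
these are the only two obstructions.

\begin{theorem}\label{thm.two}
Assume (A1) and (A3). Let $(B_n)$ be interval targets such that $R$ is
bounded on $B_1$.
\begin{enumerate}
\item If $\Hea$ has full measure, then
\begin{equation}\label{eq.jump}
\sum_n\frac{m(R=n)}{\mu(B_n)}<\infty .
\end{equation}
\item Suppose that $n\mu(B_n)$ is non-decreasing and that
$n^\sigma\mu(B_n)$ is non-increasing for some $\sigma>0$. Then $\Hea$ has
full measure if and only if both \eqref{eq.W} and \eqref{eq.jump} hold.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem.trunc}
For concentric balls we have
$\Hea(B_n\cap B_n^0)=\Hea(B_n)\cap\Hea(B_n^0)$. So the polynomial bound
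on the targets is no restriction on the study of $\Hea$, provided that
some polynomially shrinking sequence $(B_n^0)$ is eventually always hit.
This is so whenever $\mu$ is finite or $R$ has a polynomial tail. Return
times with slowly varying tails are covered in the critical range by
Theorem~\ref{thm.main}, but not by the results of this section. We also
do not treat towers with a stable direction.
\end{remark}

\section{The Robbins--Siegmund criterion and intermittent maps}\label{sec.appl}

\subsection{The exact range of validity}
Suppose that $\mu$ is finite and let $\bar\mu=\mu/\mu(\XX)$. Put
\[
\delta_n=\bar\mu\{x:f^kx\notin Y\text{ for }0\leq k<n\}=1-w_n/\mu(\XX).
\]

\begin{theorem}\label{thm.threshold}
Assume (A1) and (A3), with $\mu$ finite. For almost every $\tilde x\in Y$,
the following holds for balls $B_n=B(\tilde x,r_n)$ with $r_n\downarrow0$
and $n\bar\mu(B_n)\to\infty$.
\begin{enumerate}
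\item If $\delta_n=O(1/\log\log n)$, then for all such balls
\[
\bar\mu(\Hea)=1\quad\Longleftrightarrow\quad
\sum_n\bar\mu(B_n)e^{-n\bar\mu(B_n)}<\infty .
\]
\item Otherwise there are such balls, with $n\bar\mu(B_n)$
non-decreasing, for which $\bar\mu(\Hea)=1$ although
$\sum_n\bar\mu(B_n)e^{-n\theta\bar\mu(B_n)}=\infty$ for every
$\theta\in(0,1]$.
\end{enumerate}
\end{theorem}

Both cases occur. Given $1=x_0>x_1>\cdots\to0$, let $f$ map
$Y=(x_1,1]$ affinely onto $(0,1]$, and $(x_{k+1},x_k]$ affinely onto
$(x_k,x_{k-1}]$ for $k\geq1$. Then $m(R>k)=x_k$. If
\[
x_k\asymp\frac{1}{k\log k\,(\log\log k)^{1+b}},\qquad b>0,
\]
then $\delta_n\asymp(\log\log n)^{-b}$, and the criterion is valid exactly
when $b\geq1$. For every $b$, hitting times at typical centres are
asymptotically exponential with extremal index one, by inducing
\cite{BSTV}. So the existence of an extremal index does not imply the
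dichotomy proposed in \cite{HKKP}.

\subsection{The Manneville--Pomeau map}
For $\alpha>0$ let $f(x)=x(1+2^\alpha x^\alpha)$ on $[0,1/2]$ and
$f(x)=2x-1$ on $Y=(1/2,1]$. Conditions (A1) and (A3) hold, the density of
$m$ is bounded above and below, and $m(R=n)\asymp n^{-1-1/\alpha}$; see
\cite{MT,Young}. The measure $\mu$ is infinite when $\alpha\geq1$.

\begin{corollary}\label{cor.mp}
Let $\tilde x$ be any point of $(1/2,1]$, and let $B_n=B(\tilde x,r_n)$
with $r_n\downarrow0$.
\begin{enumerate}
\item If $\alpha>1$, then $\Hea$ has full measure if and only if
\[
\sum_n\frac1{n^{1+1/\alpha}\,r_n}<\infty .
\]
\item If $\alpha=1$, then $\Hea$ has full measure if and only if
$\sum_n1/(n^2r_n)<\infty$ and \eqref{eq.W} holds. For
$r_n=c\,n^{-1}\log n\,(\log\log n)^b$ this happens exactly when $b>1$,
whatever the value of $c>0$.
\end{enumerate}
\end{corollary}

For $\alpha<1$, Theorem~\ref{thm.wander} decides the question at every
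centre in $Y$, and Theorem~\ref{thm.threshold} shows that \eqref{eq.rs}
is exact at almost every one. Only the leading constant was obtained in
\cite{HKKP}.

\section{Overview of the proofs and the variance inequality}\label{sec.var}

Two facts about the event $A_k$ drive the argument. It can occur only if
the $k$-th cycle goes deeper into the targets than all earlier cycles,
and it does not depend on the order of the earlier cycles. The next
proposition shows that any events with these two properties satisfy the
same kind of variance bound as independent events. Its symmetrisation
step is a quantitative form of the Hewitt--Savage argument, in the spirit
of the maximal correlation bound of Dembo, Kagan and Shepp \cite{DKS}.

To pass to maps, we cut the itinerary into i.i.d.\ words, each of which
determines its own visits to the targets. A last argument, based on
cyclic rotation of words, shows that for interval maps several crossings
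in one cycle do not affect the convergence of the series.

\begin{proposition}\label{prop.var}
Let $\omega_1,\omega_2,\dots$ be i.i.d., and let $U_k=U(\omega_k)$ be
uniform on $(0,1]$. For $k$ in a finite set, let $A_k$ be an event which
\begin{enumerate}
\item[(i)] depends only on $\omega_1,\dots,\omega_k$ and is invariant
under permutations of $\omega_1,\dots,\omega_{k-1}$;
\item[(ii)] is contained in $\{U_k<\min_{i<k}U_i\}$.
\end{enumerate}
Then $Z=\sum_k\one_{A_k}$ satisfies $\Var Z\leq41\E Z$.
\end{proposition}

\begin{proof}
For $j\geq0$, let $Z_j$ be the number of $k$ such that $A_k$ occurs and
$2^{-j-1}<U_k\leq2^{-j}$. Then $Z=\sum_jZ_j$.

The $s$-th index counted by $Z_j$ is a stopping time. With probability
$1/2$, the next index with $U\leq2^{-j}$ has $U\leq2^{-j-1}$, and then by
(ii) no further index is counted. Thus
$P(Z_j\geq s+1)\leq\frac12P(Z_j\geq s)$ for $s\geq1$, and
\begin{equation}\label{eq.diag}
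\E Z_j^2=\E Z_j+2\sum_{s,t\geq1}P(Z_j\geq s+t)\leq3\E Z_j .
\end{equation}

Now let $i<j$. Call $\omega_k$ a separator if $U_k\leq2^{-i-1}$, and write
the sequence as $\Pi_1,\zeta_1,\Pi_2,\zeta_2,\dots$, where the $\zeta_s$
are the separators and the $\Pi_s$ are the possibly empty strings between
them. The strings are i.i.d.\ and independent of the separators. Let $N$
be the first $s$ with $U(\zeta_s)\leq2^{-j}$. It is geometric with
parameter $\epsilon=2^{i+1-j}$, so $N=1$ if $\epsilon=1$, and otherwise
\[
\E N^{-1}=\frac{\epsilon}{1-\epsilon}\log\frac1\epsilon\leq\sqrt\epsilon .
\]

By (ii), every index counted by $Z_i$ precedes the first separator, so
$Z_i-\E Z_i=g(\Pi_1)$ for a function $g$ of mean zero. Every index
counted by $Z_j$ is at or after the position of $\zeta_N$. By (i), $Z_j$
is therefore unchanged when $\Pi_1,\dots,\Pi_N$ are permuted.
Conditioning on the separators and using the Cauchy--Schwarz inequality,
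we obtain
\begin{align*}
\Cov(Z_i,Z_j)=\E\Bigl(Z_j\,\frac1N\sum_{s\leq N}g(\Pi_s)\Bigr)
&\leq\|Z_j\|_2\,\bigl(\Var Z_i\cdot\E N^{-1}\bigr)^{1/2}\\
&\leq2^{-(j-i-1)/4}\,\|Z_i\|_2\|Z_j\|_2 .
\end{align*}
Summing over $i<j$ and using \eqref{eq.diag},
\[
\Var Z\leq\Bigl(1+\frac2{1-2^{-1/4}}\Bigr)\sum_j\E Z_j^2\leq41\E Z .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.harris}}\label{sec.pfmain}

Since $p_n\to0$, a cycle almost surely visits only finitely many of the
$B_n$. If these are $B_1,\dots,B_r$, attach to the cycle a mark $U$ which
is uniform on $(p_{r+1},p_r]$, where $p_0=1$. Then $U$ is uniform on
$(0,1]$, and the cycle visits $B_n$ if and only if $U\leq p_n$.

Put $S_k=\rho_1+\dots+\rho_k$. The event $A_k$ says that, for some $n$,
the first $k-1$ cycles miss $B_n$ and the $k$-th cycle first enters $B_n$
at its position $n-S_{k-1}$. This is symmetric in the first $k-1$ cycles,
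and it implies $U_k\leq p_n<\min_{i<k}U_i$. So
Proposition~\ref{prop.var} applies to every finite subfamily of $(A_k)$.

\subsection*{Case (1)}
By the Borel--Cantelli lemma there are almost surely finitely many
crossings. If $\tau_{n-1}>n-1$ and $\tau_n\leq n$, then $n$ is a crossing,
because $\tau_n\geq\tau_{n-1}$. Hence $\one_{\{\tau_n\leq n\}}$ is
eventually constant. A permutation of finitely many cycles does not
change $\tau_n$ for large $n$. By the Hewitt--Savage law the limit is
therefore deterministic, and by dominated convergence it equals
$\lim P(\tau_n\leq n)$.

\subsection*{Case (2)}
For all $K<K'$ we have
$\Var\sum_{K<k\leq K'}\one_{A_k}\leq41(E_{K'}-E_K)$. The asymptotic
formula follows from the G\'al--Koksma lemma \cite[Lemma~1.5]{Harman}. In
particular $\tau_n=n$ i.o.\ almost surely. The same holds for the hitting
times $\tau_n'$ of the process built from $\omega_2,\omega_3,\dots$. For
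large $n$ we have $\tau_n=\rho_1+\tau'_n$, so $\tau_n>n$ i.o.\ as
well.\qed

\begin{proof}[Proof of Corollary~\ref{cor.harris}]
Use the splitting construction of \cite{AN,Nummelin}. At each visit to
$Y$, toss a coin which has success probability $\kappa$ and is independent
of the past. On success, the current cycle ends and the next state is
drawn from $\eta$. The cycles are i.i.d.\ and finite, and $0<p_n\to0$.
Each crossing is a visit to $Y$, so it ends its cycle with probability
$\kappa$. Hence $\kappa\Sigma\leq\Sigma^*\leq\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm.explicit}}

The function $\Phi$ is decreasing, and $\Phi'(t)=-te^{-t}$. We shall use
\begin{equation}\label{eq.Phi}
\begin{gathered}
e^{-s}\Phi(t)\leq\Phi(t+s)\leq\Phi(s)\Phi(t),\\
|\Phi(s)-\Phi(t)|\lesssim\min\bigl(|s^{-1}-t^{-1}|,\,|\log s-\log t|\bigr).
\end{gathered}
\end{equation}
For non-increasing $q_k\to0$, Klass's theorem can be written as
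\begin{equation}\label{eq.klass}
\min_{i\leq k}U_i\leq q_k\ \text{ ev.\ a.s.}\quad\Longleftrightarrow\quad
\sum_k\frac{\Phi(kq_k)}k<\infty .
\end{equation}
Indeed, by monotonicity of $q_k$ the convergence of this series forces
$kq_k\to\infty$, as does the left-hand side, and then the series converges
together with \eqref{eq.rs}.

Suppose first that $\liminf np_n<\infty$. Then
$P(\tau_n>n)\geq(1-p_n)^n$ does not tend to zero. The series in the
theorem diverges, because $n'p_{n'}/\bar w_{n'}\leq2np_n$ for
$n\leq n'\leq2n$. So the theorem holds in this case. If instead
$np_n\to\infty$ and $\E\rho<\infty$, then \eqref{eq.V} holds, since
$\sum\bar s_n/n^2\leq2\E\rho$. We may therefore assume \eqref{eq.V}.

Let $G_n$ be the index of the first cycle visiting $B_n$, and put
$t_n=n/\bar w_n$. Then $t_1=1$, $0\leq t_{n+1}-t_n\leq1$ and
$t_n\to\infty$. The following lemma uses truncation in the manner of
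Feller \cite{Feller}.

\begin{lemma}\label{lem.clock}
Almost surely, for all large $n$,
\[
G_n>t_n+4/p_n\ \Longrightarrow\ \tau_n>n\ \Longrightarrow\ G_n>t_n-4/p_n .
\]
\end{lemma}

\begin{proof}
Let $N$ and $h$ be powers of two with $h\leq2/p_N$. Group the cycles into
consecutive windows of $h$ cycles, and put
\[
\Delta_i=\max_{N/2<n\leq N}\bigl|S_{ih}-S_{(i-1)h}-h\bar w_n\bigr|,\qquad
\epsilon=h\bar s_N/N^2 .
\]
We claim that $P(\Delta_i>\delta N)\leq5\epsilon/\delta^2$ for
$0<\delta\leq1$. This is trivial if $\epsilon>\delta/4$. Otherwise, for
$N/2<n\leq N$,
\[
h(\bar w_N-\bar w_n)\leq\tfrac12hN\,P(\rho>N/2)\leq2\epsilon N\leq\delta N/2 .
\]
The window contains a cycle longer than $N$ with probability at most
$\epsilon$, and Chebyshev's inequality for the lengths truncated at $N$
gives the claim.

Let $H(N,h,i)$ be the event that the first $i-1$ windows contain no mark
$U\leq1/h$, and that $\Delta_{i'}>N/(4i^2)$ for some $i'\leq i$. The
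windows are independent, so
\[
P(H(N,h,i))\leq i\cdot80i^4\epsilon\cdot e^{-(i-2)} .
\]
The sum over $i$ and $h$ is $O(\bar s_N/(N^2p_N))$, which is summable over
powers of two $N$ by \eqref{eq.V}. So almost surely none of these events
occurs for large $N$.

Given a large $n$, choose $N$ and $h$ with $N/2<n\leq N$ and
$h/2<1/p_n\leq h$. Let $i=\lceil G_n/h\rceil$. The first $i-1$ windows
contain no mark $U\leq1/h$, so $\Delta_{i'}\leq N/(4i^2)$ for all
$i'\leq i$. Since $S_{(i-1)h}<\tau_n\leq S_{ih}$, we get
\[
(i-1)h\bar w_n-\frac n{2i}<\tau_n<ih\bar w_n+\frac n{2i}.
\]
If $\tau_n>n$, this gives $t_n<(i+1)h$, so $G_n>t_n-2h$. If
$\tau_n\leq n$, it gives $t_n>(i-2)h$, so $G_n<t_n+2h$. Finally,
$2h<4/p_n$.
\end{proof}

Put $E_n^\pm=\{G_n>t_n\pm4/p_n\}$. The event $E_n^-$ is determined by the
first $k_n=\max(0,\lfloor t_n-4/p_n\rfloor)$ cycles. Order any finite set
of large $n$ by the value of $k_n$, and stop at the first $n$ for which
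$E_n^-$ occurs. Then $E_n^+$ occurs with conditional probability at least
$(1-p_n)^{8/p_n+1}\geq c>0$. It follows that
$P(E_n^+\text{ i.o.})\geq cP(E_n^-\text{ i.o.})$. By
Lemma~\ref{lem.clock}, therefore, $\tau_n\leq n$ ev.\ almost surely if and
only if $G_n\leq t_n$ ev.\ almost surely.

Let $q_k=p_n$ for the largest $n$ with $\lfloor t_n\rfloor=k$. Then
$G_n\leq t_n$ ev.\ is the event in \eqref{eq.klass}. Define $q(t)=p_n$ for
$t_n\leq t<t_{n+1}$, so that $q_k\leq q(t)\leq q_{k-1}$ on $[k,k+1)$. By
\eqref{eq.Phi}, the three quantities
\[
\sum_k\frac{\Phi(kq_k)}k,\qquad\int_1^\infty\Phi(tq(t))\frac{dt}t,\qquad
\sum_n\Phi(t_np_n)\log\frac{t_{n+1}}{t_n}
\]
are finite or infinite together. Moreover
\[
0\leq\log\frac{n+1}n-\log\frac{t_{n+1}}{t_n}
\leq\frac{P(\rho>n)}{\bar w_n}\leq t_np_n\,\frac{\bar s_n}{n^3p_n}.
\]
As $t\Phi(t)$ is bounded, \eqref{eq.V} allows us to replace
$\log(t_{n+1}/t_n)$ by $1/n$. This proves the theorem.\qed

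\section{Proofs of Theorems~\ref{thm.regen} and~\ref{thm.wander}}

Regenerative representations of Gibbs measures go back to Lalley
\cite{Lalley}; for Young towers see Korepanov \cite{Korepanov}. We need
the visits to all the targets to regenerate as well. To achieve this we
combine the usual splitting of densities with a marker word, a device
familiar from finitary coding \cite{KS}.

\subsection{Proof of Theorem~\ref{thm.regen}}
\subsubsection*{The marker}
By \eqref{eq.G1},
\[
\sum_{|\we|=K}m[\we]\sum_{\wb:\ \wb\we\text{ unsettled}}m[\wb]
\leq C\sum_{k>K}\pi_k ,
\]
where $\wb$ runs over non-empty words. For large $K$ the right-hand side
is at most $1/2$. Fix a word $\we$ for which the inner sum is at most
$1/2$. Call a word \emph{ready} if $\wb\we$ is settled for each of its
non-empty suffixes $\wb$. By invariance of $m$, the ready words of any
given length have total measure at least $1/2$.

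\subsubsection*{The splitting}
Let $H=2K_0/(1-\beta)$, and let $\mathcal C$ be the set of probability
densities $g$ with $|\log g|_\beta\leq H$. These take values in
$[e^{-H},e^H]$. If $x$ has density $g\in\mathcal C$, then, given
$x\in[a]$, the point $Fx$ has a density $g_a$ proportional to
$J_a\cdot g\circ\psi_a$. It satisfies
\[
|\log g_a|_\beta\leq K_0+\beta H=H-K_0 .
\]
Let $g^*=\one_{[\we]}/m[\we]$. The function $g^*/g_a$ and its seminorm
are bounded uniformly in $g$ and $a$. So for a small fixed $\kappa>0$ we
have $|\log(1-\kappa g^*/g_a)|_\beta\leq K_0$, and hence
\begin{equation}\label{eq.split}
g_a=\kappa g^*+(1-\kappa)g_a',\qquad g_a'\in\mathcal C .
\end{equation}

Generate a random word as follows. Write down $\we$, and let
$g\in\mathcal C$ be the density of $F^{|\we|}_*m_\we$. Then repeat the
following step. Draw a symbol $a$ with probability $\int_{[a]}g\,dm$, and
append it. If the word is not ready, replace $g$ by $g_a$. If it is
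ready, toss a coin: with probability $\kappa$ stop, and otherwise replace
$g$ by $g_a'$. Let $T$ be the length of the final word. After stopping,
start afresh with an independent copy, and concatenate the resulting
words.

Assign the density $g^*$ to the start of each word. By \eqref{eq.split},
the conditional mean of the density after each step is $g_a$. Induction
on $|\wb|$ shows that, at any stage with current density $g$, the next
symbols spell $\wb$ with probability $\int_{[\wb]}g\,dm$. So the
concatenation is the itinerary of a point with law $m_\we$.

\subsubsection*{The length of a cycle}
Let $\ell>|\we|$, and split the first $\ell^2$ symbols into $\ell$ blocks
of length $\ell$. Under $m$, by \eqref{eq.G1}, each block is ready with
conditional probability at least $1/(2C)$, given the earlier blocks. Also,
all subwords of length $\ell$ are settled, except with probability
$\ell^2\pi_\ell$. In that case a prefix which ends with a ready block is
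itself ready.

Since $m_\we\leq m/m[\we]$, it follows that, with probability
$1-O(e^{-c\ell})$, at least $\ell/(4C)$ prefixes of length between $\ell$
and $\ell^2$ are ready. If in addition $T>\ell^2$, then the first
$\lceil\ell/(4C)\rceil$ tosses have failed. Thus
$P(T>\ell^2)\lesssim e^{-c'\ell}$.

Finally, each of the i.i.d.\ words is ready and is followed by $\we$. So
it determines the values of $\nu$ along its own part of the orbit of $f$.
These strings of values are the required cycles.\qed

\subsection{Proof of Theorem~\ref{thm.wander}}
The length $\rho$ of a cycle is the sum of $R$ over its $T$ symbols. We
express the quantities in Theorem~\ref{thm.explicit} in terms of $F$.

\begin{lemma}\label{lem.transfer}
We have
\[
p_n=\E T\cdot\theta_nv_n\bigl(1+O(v_n^{1/4})\bigr),\qquad
\bar s_n\lesssim s_n,\qquad
0\leq\E T\cdot w_n-\bar w_n\lesssim s_n/n .
\]
\end{lemma}

\begin{proof}
Write $v=v_n$ and $\ell=\lceil v^{-1/2}\rceil$. By the ergodic theorem and
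the law of large numbers, the mean number of visits of $F$ to $\hat B_n$
in one cycle is $v\E T$. Hence
\[
p_n\leq v\E T\leq v^{-1/4}p_n+\E(T;\,T>v^{-1/4}),
\]
which gives $v^{5/4}\lesssim p_n\lesssim v$ for large $n$.

Along the orbit of $F$, the visits to $\hat B_n$ which are last in their
cycle have frequency $p_n/\E T$. Those not followed by another visit
within $\ell$ steps have frequency $\theta_nv$. A visit of the second kind
but not the first lies in a cycle with $T>\ell$. If a visit is of the
first kind but not the second, then one of the next $\ell$ cycles also
visits $\hat B_n$. So the two frequencies differ by at most
$\E(T;\,T>\ell)+\ell p_n^2\lesssim v^{3/2}$. This proves the first
formula.

Let $g=\min(R,n)$, and let $\tilde g$ be its sum over one cycle, so that
$\E\tilde g=\E T\cdot w_n$. By \eqref{eq.G2}, the normalised sums
$t^{-1/2}\sum_{i<t}(g\circ F^i-w_n)$ have second moment $O(s_n)$ under
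$m$, and hence under $m_\we$. By the central limit theorem for
regenerative processes \cite[Section~VI.3]{Asmussen}, they converge in law
to a normal variable of variance $\E(\tilde g-Tw_n)^2/\E T$. Fatou's lemma
and $w_n^2\leq s_n$ give $\E\tilde g^2\lesssim s_n$. Now
$\min(\rho,n)\leq\tilde g$, with equality if $\tilde g<n$. So
$0\leq\tilde g-\min(\rho,n)\leq\tilde g^2/n$, and the other two estimates
follow.
\end{proof}

Put $\lambda_n=np_n/(\E T\cdot w_n)$. By the lemma, \eqref{eq.Phi} and
$\sum v_n^{1/4}/n<\infty$, condition \eqref{eq.W} is equivalent to
$\sum\Phi(\lambda_n)/n<\infty$. If $\liminf np_n<\infty$, then this series
diverges and $\Hea$ is null, as at the start of the proof of
Theorem~\ref{thm.explicit}. Otherwise, either hypothesis of
Theorem~\ref{thm.wander} gives $\sum s_n/(n^3p_n)<\infty$. Then
\eqref{eq.V} holds, and by \eqref{eq.Phi} and the lemma
\[
\frac1n\Bigl|\Phi\Bigl(\frac{np_n}{\bar w_n}\Bigr)-\Phi(\lambda_n)\Bigr|
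\lesssim\frac{s_n}{n^3p_n}.
\]
Theorem~\ref{thm.explicit} completes the proof.\qed

\section{Verification of (A2) and estimates for intervals}\label{sec.A2}

\subsection{Condition (A2)}
Let $\XX$ be a metric space, and suppose that
$\diam f^i[\wa]\leq C\gamma^{|\wa|}$ for $0\leq i<R|_{[\wa]}$. Let
$B_n=B(\tilde x,r_n)$ have positive measure, with $r_n=O(n^{-\sigma})$.
Suppose that for some $c>0$
\[
\mu\{x:|\dist(x,\tilde x)-r|\leq\epsilon\}\lesssim\epsilon^c,
\]
uniformly in $0\leq r\leq r_1$ and small $\epsilon$. This holds, for
example, if $\mu$ has a density in $L^p$, $p>1$, near a point $\tilde x$
of $\mathbb R^d$. If a word $\wa$ of length $k$ is unsettled, then some
$f^i[\wa]$ lies in such an annulus with $r=r_n$ and $\epsilon=C\gamma^k$.
Hence $\pi_k\lesssim N\epsilon^c+(r_N+\epsilon)^c$ for every $N$. Taking
$N=\lceil\epsilon^{-c/2}\rceil$, and noting that
$v_n\leq\mu(B_n)\lesssim r_n^c$, we obtain (A2).

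From now on we assume (A1) and (A3). Cylinders are then open intervals.
An \emph{edge word} of an interval $B$ is a word whose cylinder contains
an endpoint of $B$. There are at most two of each length, and their
prefixes are edge words. Every other cylinder is contained in $B$ or
disjoint from it.

For interval targets, an unsettled word is an edge word of one of
$B_1,\dots,B_N$, or has its cylinder inside $B_N$. So
$\pi_k\leq2NC\gamma^k+v_N$, and $N=\lceil\gamma^{-k/2}\rceil$ gives (A2).

\subsection{Two estimates for intervals}

\begin{lemma}\label{lem.theta}
There is $c>0$ such that every interval $B\subset Y$ of small measure
$v>0$ satisfies
\[
m\Bigl(\bigcup_{0\leq i<\lceil1/v\rceil}F^{-i}B\Bigr)\geq c,\qquad
\theta(B)\geq c .
\]
For almost every $\tilde x$, we have $\theta(B)=1-O(v^{1/3})$ for the
intervals $B$ containing $\tilde x$.
\end{lemma}

\begin{proof}
Apply \eqref{eq.G1} to the cylinders of length $i$ which meet $B$. This
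gives
\begin{equation}\label{eq.short}
m(B\cap F^{-i}B)\lesssim v(v+\gamma^i),
\end{equation}
where the second term comes from the edge words. Let
$h=\lceil1/v\rceil$. The number of visits to $B$ at times $0\leq i<h$ has
mean at least $1$ and, by \eqref{eq.short}, bounded second moment. This
proves the first inequality. Decomposing the union according to the last
visit bounds its measure by $\lceil v^{-1/2}\rceil v+h\,\theta(B)v$, and
the second inequality follows.

Let $d(y,y')$ be the measure of the interval between $y$ and $y'$. Let
$\psi$ be the inverse branch of a word $\wa$. By \eqref{eq.G1},
$d(\psi^ky,\psi^ky')\lesssim\gamma^kd(y,y')$, uniformly in $\wa$. So the
set $\{y:d(y,\psi y)\leq2^{-j}\}$ has $d$-diameter $O(2^{-j})$. There are
$O(j2^{j/2})$ words with $m[\wa]>2^{-j/2}$. By the Borel--Cantelli lemma,
for almost every $\tilde x$ and all large $j$, none of the corresponding
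sets comes within $d$-distance $2^{-j}$ of $\tilde x$.

Let $B$ contain such a point $\tilde x$, with $2^{-j-1}<v\leq2^{-j}$. Then
$[\wa]\cap B\cap F^{-|\wa|}B$ is empty whenever $m[\wa]>2^{-j/2}$. So
$\gamma^i$ in \eqref{eq.short} can be replaced by
$\min(\gamma^i,\sqrt v)$. Summing over $i\leq\lceil v^{-1/2}\rceil$ gives
$1-\theta(B)\lesssim\sqrt v\log(1/v)$.
\end{proof}

We say that a word \emph{avoids} $B$ if the cylinder of each of its
non-empty suffixes meets $B$ in a null set. Then $F^ix\notin B$ for
$0\leq i<|\wa|$ and almost every $x$ in its cylinder $[\wa]$.

\begin{lemma}\label{lem.avoid}
There are $c_0>0$ and $k_0$ with the following property. If $B$ is an
interval, $k\geq k_0$ and $k\,m(B)\leq c_0$, then the words of length $k$
which avoid $B$ have total measure at least $c_0$.
\end{lemma}

\begin{proof}
Fix four symbols. Choose $A$ with $2C^2\sum_{i>A}\gamma^i\leq1/4$, and
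$k_0$ with $2^{k_0}>2A$. Let $4c_0$ be the least measure of a word of
length $k_0$ in the four symbols.

Two of the four symbols are not edge words of $B$. Choose a word $\wz$ of
length $k_0$ in these two symbols which is not the ending of any edge word
of length in $(k_0,k_0+A]$. No suffix of $\wz$ is an edge word, because
its first symbol is not one.

The words of length $k$ ending in $\wz$ have total measure $m[\wz]$. Those
with an edge word $\wb\wz$ as a suffix have $|\wb|>A$, so by \eqref{eq.G1}
their total measure is at most $m[\wz]/4$. Those with a suffix whose
cylinder lies in $B$ have total measure at most $k\,m(B)\leq m[\wz]/4$.
The remaining ones avoid $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm.plain}}

In Case (1) there are almost surely finitely many crossings. As in
Section~\ref{sec.pfmain}, $\one_{\{\tau_n\leq n\}}$ is eventually
constant, and the zero--one law for $\Hea$ gives the result.

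For Case (2), let $\Sigma^*$ be the series of Theorem~\ref{thm.main} for
the process of Theorem~\ref{thm.regen}. It suffices to prove that
\begin{equation}\label{eq.goal}
\sum_nm(\tau_n=n)\lesssim1+\Sigma^* .
\end{equation}

Let $I_j=\{n:2^{-j-1}<v_n\leq2^{-j}\}$. These sets are finite, so we need
only consider large $j$ with $I_j\neq\emptyset$. Let $B^+$ and $B^-$ be
the largest and smallest targets with index in $I_j$. Put $\ell=j^2$ and
$L=j^22^j$. For a word $\wa=a_0\cdots a_{k-1}$, put
\[
n(\wa)=1+R(a_0)+\dots+R(a_{k-1}).
\]
Let $\mathcal W_j$ be the set of words with $n=n(\wa)\in I_j$ such that
$[\wa]\cap\{\tau_n=n\}$ has positive measure. Since $B_n\subset Y$ and $R$
is the first return time, \eqref{eq.G1} gives
\begin{equation}\label{eq.words}
\sum_{n\in I_j}m(\tau_n=n)\lesssim2^{-j}\sum_{\wa\in\mathcal W_j}m[\wa].
\end{equation}
No subword of a word $\wa\in\mathcal W_j$ has its cylinder almost
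everywhere inside $B_{n(\wa)}$.

\subsection*{Step 1: discarding exceptional words}
We remove from $\mathcal W_j$ some words whose contribution to the
right-hand side of \eqref{eq.words} is summable in $j$.

Words of length at most $2^{j/2}$ contribute $O(2^{-j/2})$. Next, by
Lemma~\ref{lem.theta} and the bound on the measure of edge words, a block
of $2^{j+2}$ symbols contains a subword whose cylinder lies in $B^-$ with
probability bounded below. By \eqref{eq.G1} the same holds conditionally
on the earlier blocks. So the words of length $k$ in $\mathcal W_j$ have
total measure $O(e^{-ck2^{-j}})$, and those longer than $L$ contribute
$O(e^{-cj^2})$.

Now let $2^{j/2}<k\leq L$. A cyclic rotation of a word changes its measure
by a factor of at most $C^2$, by \eqref{eq.G1}. Call $i$ a \emph{good cut}
of $\wa$ if $a_{i-\ell}\cdots a_{i-1}$ avoids $B^+$ and a copy of $\we$
begins at position $i$. Each $i\in[\ell,k-|\we|]$ is a good cut with
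probability at least some $c_1>0$, by Lemma~\ref{lem.avoid} and
\eqref{eq.G1}. We discard a word of length $k$ in each of the following
cases.
\begin{enumerate}
\item[(a)] Some subword of length $\ell$ is unsettled. These words have
total measure at most $k\pi_\ell$.
\item[(b)] For some $0<i<\ell$, the last $i$ symbols followed by the first
$\ell-i$ symbols form a word whose cylinder meets $B^+$. After a rotation,
we see that these words have total measure $O(\ell(2^{-j}+\gamma^\ell))$.
\item[(c)] There are fewer than $c_1k/2$ good cuts. By \eqref{eq.G2} the
number of good cuts has variance $O(k\ell)$, so these words have total
measure $O(\ell/k)$.
\end{enumerate}
Summed over $k$, the contribution to \eqref{eq.words} is $O(j^42^{-j/2})$.
Let $\mathcal W_j'$ be the set of remaining words.

\subsection*{Step 2: rotation}
Let $\mathcal V_j$ be the set of words $\wa$ of length at most $L$ which
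begin with $\we$, have $n(\wa)\in I_j$, and avoid $B_{n(\wa)}$. Take
$\wa\in\mathcal W_j'$ of length $k$ and a good cut $i$, and put
\[
\wa'=a_i\cdots a_{k-1}a_0\cdots a_{i-1}.
\]
We claim that $\wa'\in\mathcal V_j$. It begins with $\we$, and
$n(\wa')=n(\wa)=:n$. Its suffixes of length at most $\ell$ meet $B^+$ in
null sets, by the choice of $i$. A longer suffix begins with a word of
length $\ell$ which is either of the kind considered in (b), or a subword
of $\wa$. In the first case its cylinder misses $B^+$. In the second it is
settled and not almost everywhere inside $B_n$, so it meets $B_n$ in a
null set. This proves the claim.

Each $\wa$ has at least $c_1k/2$ good cuts, and each word of length $k$
arises from at most $k$ pairs $(\wa,i)$. Therefore
\begin{equation}\label{eq.rot}
\sum_{\wa\in\mathcal W_j'}m[\wa]\lesssim\sum_{\wa\in\mathcal V_j}m[\wa].
\end{equation}

\subsection*{Step 3: counting cycles}
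For $\wa\in\mathcal V_j$ put $D(\wa)=[\wa]\cap F^{-|\wa|}B'_{n(\wa)}$. By
\eqref{eq.G1} and Lemma~\ref{lem.theta},
$m_\we(D(\wa))\gtrsim2^{-j}m[\wa]$. On $D(\wa)$ the time $n(\wa)$ is
almost surely a crossing, and no crossing occurs in the next $2^{j/2}$
steps of $F$. So it is the last crossing in its cycle, unless that cycle
has $T>2^{j/2}$.

For a given point, different words give different crossings. At most $L+1$
of these come from $\mathcal V_j$, and they lie in the first $L+1$ cycles.
Hence
\[
\sum_j\sum_{\wa\in\mathcal V_j}m_\we(D(\wa))\leq
\Sigma^*+\sum_j(j^22^j+1)^2P(T>2^{j/2}).
\]
The last series converges by Theorem~\ref{thm.regen}. Together with
\eqref{eq.words}, Step~1 and \eqref{eq.rot}, this proves
\eqref{eq.goal}.\qed

\section{Proofs of Theorems~\ref{thm.two} and~\ref{thm.threshold}, and of
Corollary~\ref{cor.mp}}\label{sec.last}

\subsection{Proof of Theorem~\ref{thm.two}}
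Suppose that \eqref{eq.jump} fails, that is, $\int v_R^{-1}\,dm=\infty$.
Let $n_k$ be the least $n$ with $v_n\leq c_0/k$, where $c_0$ is as in
Lemma~\ref{lem.avoid}. Then $n_k\to\infty$, and the numbers
$b_k=m(R\geq n_k)=m(v_R\leq c_0/k)$ have infinite sum.

Let $H_k$ be the event that $a_0\cdots a_{k-1}$ avoids $B_{n_k}$ and
$R(a_k)\geq n_k$. By Lemma~\ref{lem.avoid} and \eqref{eq.G1},
\[
m(H_k)\gtrsim b_k,\qquad m(H_k\cap H_l)\lesssim b_kb_l\quad(k_0\leq k<l).
\]
By the Kochen--Stone lemma \cite{KochenStone}, $H_k$ occurs infinitely
often with positive probability. Since $R$ is bounded on $B_1$, for large
$k$ the event $H_k$ implies $F^kx\notin B_1$, and hence $\tau_{n_k}>n_k$.
So $\Hea$ is null, which proves (1).

Under the monotonicity assumptions of (2),
\[
\sum_n\frac{\min(R,n)^2}{n^3v_n}\leq
\sum_{n\leq R}\frac{n^{\sigma-1}}{R^\sigma v_R}
+\sum_{n>R}\frac{R}{n^2v_R}\lesssim\frac1{v_R}.
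\]
As $\theta_n\asymp1$, condition \eqref{eq.jump} implies the hypothesis of
Theorem~\ref{thm.wander}. That theorem and (1) give (2).\qed

\subsection{Proof of Theorem~\ref{thm.threshold}}
Take $\tilde x$ in the interior of $Y$ and in the support of $m$, and
typical in the sense of Lemma~\ref{lem.theta}. The measure of a small ball
about $\tilde x$ is positive and depends continuously on its radius. Put
$y_n=n\bar\mu(B_n)$. If $y_n\leq\sqrt n$, then Theorem~\ref{thm.wander},
Lemma~\ref{lem.theta} and \eqref{eq.Phi} give
\begin{equation}\label{eq.true}
\bar\mu(\Hea)=1\quad\Longleftrightarrow\quad
\sum_n\frac1n\Phi\Bigl(\frac{y_n}{1-\delta_n}\Bigr)<\infty .
\end{equation}
The series converges for $y_n=\sqrt n$. So \eqref{eq.true} holds without
the restriction on $y_n$, by Remark~\ref{rem.trunc}.

Suppose that $\delta_n=O(1/\log\log n)$. The indices with
$y_n\geq2\log\log n$ contribute a finite amount both to this series and to
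$\sum\Phi(y_n)/n$. For the other indices $y_n\delta_n$ is bounded, so the
terms of the two series are comparable. Since $y_n\to\infty$, we have
$\Phi(y_n)/n\asymp\bar\mu(B_n)e^{-n\bar\mu(B_n)}$. This proves (1).

Otherwise choose a large $n_1$, and $n_k\geq n_{k-1}^4$, such that
$\delta_{n_k}\log\log n_k\geq k$ for all $k$. Define $\Lambda_k$ by
$\Phi(\Lambda_k)=1/\log n_k$, so that
$k\leq\log\log n_k\leq\Lambda_k\leq2\log\log n_k$. Choose the radii so that
\[
y_n=\min\bigl(\Lambda_k,\ \Lambda_{k-1}\sqrt{n/n_{k-1}}\bigr),\qquad
n_{k-1}<n\leq n_k .
\]
Then $y_n$ is non-decreasing and $y_n/n$ decreases to zero. Also
$y_n=\Lambda_k$ for $\sqrt{n_k}\leq n\leq n_k$. This range contributes at
least a fixed positive amount to $\sum y_ne^{-y_n}/n$. So the series in
(2) diverges for $\theta=1$, and hence for all $\theta\leq1$.

On the other hand $\delta_n$ is non-increasing, so
$\Lambda_k/(1-\delta_n)\geq\Lambda_k+k$ for $n\leq n_k$. The range
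$n_{k-1}<n\leq n_k$ therefore contributes to the series in
\eqref{eq.true} at most
\[
(1+\log n_k)\,\Phi(\Lambda_k+k)+2\int_{\Lambda_{k-1}}^\infty\Phi(t)\frac{dt}t
\lesssim\Phi(k)+e^{-k}.
\]
This is summable, so $\bar\mu(\Hea)=1$.\qed

\subsection{Proof of Corollary~\ref{cor.mp}}
We may shrink finitely many targets so that $B_1\subset Y$ and $R$ is
bounded on $B_1$. Suppose first that $r_n\leq n^{-1/(2\alpha)}$. We have
$v_n\asymp r_n$, $\theta_n\asymp1$ and $s_n\asymp n^{2-1/\alpha}$. So both
\eqref{eq.jump} and the hypothesis of Theorem~\ref{thm.wander} are
equivalent to $\sum n^{-1-1/\alpha}/r_n<\infty$. By
Theorems~\ref{thm.wander} and~\ref{thm.two}(1), $\Hea$ has full measure if
and only if this series converges and \eqref{eq.W} holds.

If $\alpha>1$, then $w_n\asymp n^{1-1/\alpha}$, and since
$\Phi(t)\lesssim1/t$ the first condition implies the second. If
$\alpha=1$, then $w_n\asymp\log n$. For the stated radii the first
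condition holds exactly when $b>1$. In that case the argument of $\Phi$ is
of order $(\log\log n)^b$, so \eqref{eq.W} holds too.

Finally, the radii $n^{-1/(2\alpha)}$ satisfy both conditions. Replacing
$r_n$ by $\min(r_n,n^{-1/(2\alpha)})$ affects neither the convergence of
the series nor, by Remark~\ref{rem.trunc}, the measure of $\Hea$. This
removes the restriction on $r_n$.\qed

\begin{thebibliography}{99}

\bibitem{AD} J. Aaronson and M. Denker, \emph{Local limit theorems for
partial sums of stationary sequences generated by Gibbs--Markov maps},
Stoch. Dyn. 1 (2001), 193--237.

\bibitem{Asmussen} S. Asmussen, \emph{Applied Probability and Queues},
2nd ed., Springer, 2003.

\bibitem{AN} K. B. Athreya and P. Ney, \emph{A new approach to the limit
theory of recurrent Markov chains}, Trans. Amer. Math. Soc. 245 (1978),
493--501.

\bibitem{BN} O. Barndorff-Nielsen, \emph{On the rate of growth of the
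partial maxima of a sequence of independent identically distributed random
variables}, Math. Scand. 9 (1961), 383--394.

\bibitem{BSTV} H. Bruin, B. Saussol, S. Troubetzkoy and S. Vaienti,
\emph{Return time statistics via inducing}, Ergodic Theory Dynam. Systems
23 (2003), 991--1013.

\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp, \emph{Remarks on the
maximum correlation coefficient}, Bernoulli 7 (2001), 343--350.

\bibitem{Feller} W. Feller, \emph{A limit theorem for random variables with
infinite moments}, Amer. J. Math. 68 (1946), 257--262.

\bibitem{GHPZ} S. Galatolo, M. Holland, T. Persson and Y. Zhang,
\emph{Anomalous time-scaling of extreme events in infinite systems and
Birkhoff sums of infinite observables}, Discrete Contin. Dyn. Syst. 41
(2021), 1799--1841.

\bibitem{GK} P. Glasserman and S.-G. Kou, \emph{Limits of first passage
times to rare sets in regenerative processes}, Ann. Appl. Probab. 5 (1995),
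424--445.

\bibitem{Harman} G. Harman, \emph{Metric Number Theory}, Oxford University
Press, 1998.

\bibitem{HKKP} M. Holland, M. Kirsebom, P. Kunde and T. Persson,
\emph{Dichotomy results for eventually always hitting time statistics and
almost sure growth of extremes}, arXiv:2109.06314.

\bibitem{HW} M. Holland and C. Wilson, \emph{Fine statistical properties of
exponential sequences modulo one}, arXiv:2612.01574.

\bibitem{KS} M. Keane and M. Smorodinsky, \emph{Bernoulli schemes of the
same entropy are finitarily isomorphic}, Ann. of Math. 109 (1979),
397--406.

\bibitem{Kelmer} D. Kelmer, \emph{Shrinking targets for discrete time flows
on hyperbolic manifolds}, Geom. Funct. Anal. 27 (2017), 1257--1287.

\bibitem{Kesten} H. Kesten, \emph{A universal form of the Chung-type law of
the iterated logarithm}, Ann. Probab. 25 (1997), 1588--1620.

\bibitem{KKP} M. Kirsebom, P. Kunde and T. Persson, \emph{Shrinking targets
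and eventually always hitting points for interval maps}, Nonlinearity 33
(2020), 892--914.

\bibitem{Klass1} M. Klass, \emph{The minimal growth rate of partial maxima},
Ann. Probab. 12 (1984), 380--389.

\bibitem{Klass2} M. Klass, \emph{The Robbins--Siegmund series criterion for
partial maxima}, Ann. Probab. 13 (1985), 1369--1370.

\bibitem{KZ} M. Klass and C.-H. Zhang, \emph{On the almost sure minimal
growth rate of partial sum maxima}, Ann. Probab. 22 (1994), 1857--1878.

\bibitem{KKR} D. Kleinbock, I. Konstantoulas and F. K. Richter,
\emph{Zero--one laws for eventually always hitting points in rapidly mixing
systems}, arXiv:1904.08584.

\bibitem{KochenStone} S. Kochen and C. Stone, \emph{A note on the
Borel--Cantelli lemma}, Illinois J. Math. 8 (1964), 248--251.

\bibitem{Korepanov} A. Korepanov, \emph{Rates in almost sure invariance
principle for dynamical systems with some hyperbolicity}, Comm. Math. Phys.
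363 (2018), 173--190.

\bibitem{Lalley} S. P. Lalley, \emph{Regenerative representation for
one-dimensional Gibbs states}, Ann. Probab. 14 (1986), 1262--1271.

\bibitem{MM} A. Marynych and I. Matsak, \emph{The laws of iterated and
triple logarithms for extreme values of regenerative processes}, Mod. Stoch.
Theory Appl. 7 (2020), 61--78.

\bibitem{MT} I. Melbourne and D. Terhesiu, \emph{Operator renewal theory and
mixing rates for dynamical systems with infinite measure}, Invent. Math. 189
(2012), 61--110.

\bibitem{Nummelin} E. Nummelin, \emph{A splitting technique for Harris
recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete 43 (1978), 309--318.

\bibitem{Revesz} P. R\'ev\'esz, \emph{Random Walk in Random and Non-Random
Environments}, 3rd ed., World Scientific, 2013.

\bibitem{RS} H. Robbins and D. Siegmund, \emph{On the law of the iterated
logarithm for maxima and minima}, Proc. Sixth Berkeley Symp. Math. Statist.
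Probab., Vol. III (1972), 51--70.

\bibitem{Rootzen} H. Rootz\'en, \emph{Maxima and exceedances of stationary
Markov chains}, Adv. in Appl. Probab. 20 (1988), 371--390.

\bibitem{Young} L.-S. Young, \emph{Recurrence times and rates of mixing},
Israel J. Math. 110 (1999), 153--188.

\end{thebibliography}
\end{document}
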